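\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{TCT}{Comparison theorem}
\newtheorem*{CONV}{Converse theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OT}{\mathrm{OT}}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1.}}

\title{Toponogov Comparison Theorem for Open Triangles\\ without Convexity or Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
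\maketitle

\begin{abstract}
We prove the Toponogov comparison theorem for open triangles on a complete Riemannian
manifold whose boundary need not be convex, with a model surface which need not have any
symmetry. We also determine all the models $dx^2+m(x,y)^2dy^2$ for which the theorem is true:
they are exactly those which have no pair of cut points and for which $m_x/m$ is non-increasing in $y$.
\end{abstract}

\section{Introduction}\label{sec:int}

Toponogov's theorem \cite{T} turns a lower bound on the sectional curvature into inequalities
for geodesic triangles of any size. Its model is a surface of constant curvature.
In radial curvature geometry one vertex of the triangle is fixed, and the lower bound may
depend on the distance to that vertex. Itokawa, Machigashira and Shiohama \cite{IMS} proved such a
theorem with a von Mangoldt surface as the model, and Kondo and Tanaka \cite{KT1} with a sector,
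free of cut points, of a surface of revolution.
Kondo and Tanaka then replaced the fixed vertex by a convex boundary.
In terms recalled below, their result is the following.

\begin{theorem}[{\cite[Theorem 8.4]{KT2}}]\label{thm:KT}
Let $X$ be complete with convex boundary, and let its radial curvature be bounded from below by that
of a half plane $dx^2+m(x)^2dy^2$, $x\ge0$, where $m(0)=1$ and $m'(0)=0$.
Suppose that the sector $0<y<\theta_0$ has no pair of cut points.
Then each open triangle in $X$ whose feet are at distance less than $\theta_0$ has a counterpart in the sector
with the same side lengths, and neither the two angles nor the distance between the feet are larger in the counterpart.
\end{theorem}

A related theorem for a totally geodesic hypersurface is due to Mashiko and Shiohama \cite{MS}.
In \cite[Theorem 2.12]{KT3} the sector is dispensed with, at the cost of the equality of side lengths and
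of the inequality between the feet. For a base point, Innami, Shiohama and Uneme \cite{ISU} and
Hebda and Ikeda \cite{HI2} admit cut points under conditions which relate the given manifold to the cut loci of the model,
and in \cite{HI1} the curvature bound is weakened to a Hessian bound.
The model has a one-parameter group of isometries in all of these works, and the boundary, when there is one, is convex.

\bigskip

In this article we {\em remove both the convexity of the boundary and the symmetry of the model from
Theorem \ref{thm:KT}, and find all the surfaces which can serve as a model.}

\bigskip

By a {\em model surface} we mean $\wt X=[0,\infty)\times I$, where $I\subset\R$ is an open interval, with a metric
\begin{equation}\label{metric}
\tilde g=dx^2+m(x,y)^2dy^2 .
\end{equation}
Here $m$ is {\bf any} positive smooth function with $m(0,y)=1$. Thus $\wt X$ plays the part of the sector.
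We put
\[
G:=-\frac{m_{xx}}{m},\qquad h:=\frac{m_x}{m},
\]
so that $G$ is the Gaussian curvature and $h_x=-h^2-G$. The rays $t\mapsto(t,y)$ are called {\em meridians}.
When a base point $\tilde z_0\in\partial\wt X$ is chosen, we translate $y$ so that $\tilde z_0=(0,0)$, and set
\[
\ell(y):=d(\tilde z_0,(0,y))\quad(y\in I,\ y\ge0),\qquad R:=\sup\ell .
\]
The function $\ell$ is strictly increasing (Lemma \ref{lem:basic}).

Let $X$ be a complete connected Riemannian manifold of dimension at least two with smooth boundary $\partial X$,
and let $\rho:=d(\partial X,\,\cdot\,)$. All distances are measured in $X$, and $\partial X$ may be disconnected or non-compact.
A {\em geodesic} is a locally shortest curve of unit speed. It may run along the boundary.
A {\em $\partial X$-segment} is a geodesic $\mu:[0,l]\to X$ with $\rho(\mu(t))=t$, and $\mu(0)$ is its {\em foot}.
A {\em $\partial X$-ray} is defined likewise on $[0,\infty)$.
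The shape operator of $\partial X$ is $A(v)=-\nabla_v\nabla\rho$, so that convexity means $A\ge0$.
An {\em open triangle}
\[
\OT(\partial X,p,q)=(\partial X,p,q\,;\gamma,\mu_1,\mu_2)
\]
consists of distinct points $p,q\in X\setminus\partial X$, a minimal geodesic $\gamma$ from $p$ to $q$, and
$\partial X$-segments $\mu_1,\mu_2$ to $p,q$. Its angle $\angle\,p$ is the one between $\gamma'$ and $-\mu_1'$ at $p$,
and $\angle\,q$ is the one between $\gamma'$ and $\mu_2'$ at $q$.

\begin{definition}\label{def:ref}
Fix $z_0\in\partial X$ and $\tilde z_0\in\partial\wt X$. We say that $(X,z_0)$ is {\em referred to} $(\wt X,\tilde z_0)$ if,
for every $\partial X$-segment $\mu$ and every plane $\sigma_t$ containing $\mu'(t)$,
\begin{equation}\label{referred}
K_X(\sigma_t)\ge G(t,y),\qquad A\ge-h(0,y)\ \text{ at }\mu(0),
\end{equation}
where $y$ is given by $\ell(y)=d(z_0,\mu(0))$. If $d(z_0,\mu(0))\ge R$, we require \eqref{referred} for all $y\ge0$ in $I$.
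\end{definition}

In other words, a segment is compared with the meridian whose foot is equally far from the base point.
We consider two conditions on the model.
\begin{enumerate}[{\rm ({M--}1)}]
\item $h(x,y)$ is non-increasing in $y$.
\item $\wt X$ has {\em no pair of cut points}: every minimal geodesic with both ends in $\wt X\setminus\partial\wt X$
can be prolonged as a minimal geodesic beyond either end.
\end{enumerate}
Our main results are the following two theorems.

\begin{TCT}
Let $\wt X$ satisfy {\rm (M--1)} and {\rm (M--2)}, and let $(X,z_0)$ be referred to $(\wt X,\tilde z_0)$.
Let $(\partial X,p,q\,;\gamma,\mu_1,\mu_2)$ be an open triangle with
\[
\mu_1(0)=z_0,\qquad d(\mu_1(0),\mu_2(0))<R .
\]
Then $\wt X\cap\{y\ge0\}$ contains an open triangle
$(\partial\wt X,\tilde p,\tilde q\,;\tilde\gamma,\tilde\mu_1,\tilde\mu_2)$ with $\tilde\mu_1(0)=\tilde z_0$ such that
\begin{gather}
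x(\tilde p)=\rho(p),\qquad d(\tilde p,\tilde q)=d(p,q),\qquad x(\tilde q)=\rho(q),\label{sides}\\
\angle\,p\ge\angle\,\tilde p,\qquad\angle\,q\ge\angle\,\tilde q,\qquad
d(\mu_1(0),\mu_2(0))\ge d(\tilde\mu_1(0),\tilde\mu_2(0)).\label{angles}
\end{gather}
Moreover, for all values of the parameters,
\begin{equation}\label{convexity}
\rho(\gamma(u))\ge x(\tilde\gamma(u)),\qquad d(\mu_1(s),\mu_2(t))\ge d(\tilde\mu_1(s),\tilde\mu_2(t)).
\end{equation}
If the last inequality of \eqref{angles} is an equality, then so is the second one of \eqref{convexity} for all $s,t$,
and $\angle\,p=\angle\,\tilde p$, $\angle\,q=\angle\,\tilde q$ hold for some choice of the minimal geodesic $\gamma$.
\end{TCT}

\begin{CONV}
Let $\wt X$ be a model surface. Suppose that the assertion \eqref{sides}, \eqref{angles} of the comparison theorem is true
for every $\tilde z_0$ and every compact $(X,z_0)$ of dimension $2$ or $3$ referred to $(\wt X,\tilde z_0)$.
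Then $\wt X$ satisfies {\rm (M--1)} and {\rm (M--2)}.
\end{CONV}

Suppose that $m$ is independent of $y$. Then (M--1) is automatic and the base points play no role in \eqref{referred}.
If also $m'(0)=0$, we recover Theorem \ref{thm:KT} by taking $\tilde z_0$ near the left edge of the sector.
Indeed $R$ then approaches $d((0,0),(0,\theta_0))$, which is $\theta_0$ when the boundary arc is minimal,
as it is taken to be in \cite{KT2}. The case $m'(0)>0$ allows {\bf non-convex} boundaries.
The converse theorem shows, in particular, that the assumption on cut points in Theorem \ref{thm:KT} cannot be dropped for any model.
The equality case is stated in \cite{KT2} for every $\gamma$, but the words ``for some choice'' are needed even there (Remark \ref{rem:mobius}).

\begin{example}\label{ex}
By the Riccati equation, (M--1) holds if $G$ is non-decreasing in $y$ and $h(0,y)$ is non-increasing.
Condition (M--2) holds if $G\le0$, since a complete simply connected surface with boundary and with $G\le0$ is a CAT(0) space
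(see \cite{ABB2}), and this applies to the strip between two meridians. So we may take
\[
m=1+x,\qquad m=e^{\pm x},\qquad m=1+\lambda(y)x,\qquad m=\cosh(\lambda(y)x),
\]
where $\lambda\ge0$ is non-increasing. {\bf Every} complete $X$ with compact boundary is referred to a model
with $I=\R$, $m=m(x)$, $m'(0)\ge0$ and $G\le0$, and then $R=\infty$.
\end{example}

Models without symmetry can record that the negative curvature and the concavity of the boundary die out away from $z_0$.
The next statement, which may be compared with the splitting theorem \cite[Theorem 1.1]{KT3} for convex boundaries, makes use of this.

\begin{corollary}\label{cor}
Let $\wt X$ satisfy {\rm (M--1)}, $I\supset[0,\infty)$, $G\le0$, $h(0,\cdot)\ge0$, and
\[
\Theta:=\int_0^\infty\sup_x m_x(x,y)\,dy<\frac\pi2 .
\]
If $(X,z_0)$ is referred to $(\wt X,\tilde z_0)$ and a $\partial X$-ray emanates from $z_0$, then $X$ is diffeomorphic to $[0,\infty)\times\partial X$.
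\end{corollary}

For $m=1+\lambda(y)x$, the curvature assumptions say that the radial curvature is non-negative,
that $A\ge-\lambda(d(z_0,\cdot))$, and that $\int_0^\infty\lambda<\pi/2$.

\section{The sketch from Section 3 to Section 9}\label{sec:sketch}

Two things are lost in our setting. Geodesics branch at the boundary, and there is no Clairaut relation.
In Section \ref{sec:geod} we show that, under (M--1) and (M--2), geodesics of the model with interior ends are nevertheless minimal.
In Section \ref{sec:rho} we derive a differential inequality for $\rho\circ\gamma$, valid also at cut points and on $\partial X$.
Section \ref{sec:key} contains the key lemma, which produces $\tilde\gamma$ from this inequality.
It is a variational form of the shortening of a convex broken geodesic in \cite{KT3}, combined with a maximum principle
of the kind used by Karcher \cite{K}. Section \ref{sec:AC} adapts the Alexandrov convexity of \cite[Lemma 7.3]{KT2}.

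At this point the argument is circular. The inequality for $\rho\circ\gamma$ depends on where the feet of the points of $\gamma$ are.
So the comparison of angles needs the comparison of feet, which is itself deduced from the comparison of angles.
In Section \ref{sec:TCT} we break the circle. We move the base meridian of the model slightly to the left, which makes
the comparison of feet strict, and we use the resulting margin in an induction on the perimeter
(for inductions of this type, see \cite{ISU}).

The converse theorem is proved in Sections \ref{sec:cut} and \ref{sec:mono}.

\bigskip

We use the following regularity theorem throughout (\cite{MaS}, \cite{ABB1}).
{\em A geodesic of a Riemannian manifold with smooth boundary is of class $C^{1,1}$. Its acceleration vanishes in the interior, and
at almost every time spent on the boundary it is a non-negative multiple of the outward normal, bounded by $\|A\|$.}
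Hence geodesics are tangent to the boundary at contact points other than their ends, and
minimal geodesics which converge uniformly converge in $C^1$.

\section{Geodesics on a model surface}\label{sec:geod}

In this section $\wt X$ is a model surface. Consider a geodesic $(x(u),y(u))$ with $y'\ge0$, and let $\psi$ be its angle with $\partial/\partial x$.
Off the boundary,
\begin{equation}\label{ode}
x'=\cos\psi,\qquad my'=\sin\psi,\qquad\psi'=-h\sin\psi,\qquad x''=h\,(1-x'^2).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[{\rm (1)}]
\item Along a geodesic, either $y$ is constant or $y'$ never vanishes.
\item Any two points of $\wt X$ are joined by a minimal geodesic.
\item For $y\ge y_0$, the distance $d((s,y_0),(t,y))$ is strictly increasing in $y$ and strictly decreasing in $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A geodesic which is tangent to a meridian follows it, and cannot turn at the boundary because it is $C^1$. This is (1).

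Given a curve, we may change $m$ outside a strip containing it so as to get a complete half plane.
By (1), the curve can be replaced by one which is no longer and lies between the meridians through its ends.
The closed strip between them is complete, and (2) follows.

Let $y>y_0$, and let $\psi$ be the terminal angle of a minimal geodesic from $\tilde p=(s,y_0)$ to $(t,y)$. The first variation inequality gives
\begin{equation}\label{firstvar}
d(\tilde p,(t,y-\delta))\le d(\tilde p,(t,y))-\delta\,m(t,y)\sin\psi+o(\delta)\qquad(\delta\downarrow0),
\end{equation}
and $\sin\psi>0$ by (1). This proves the first half of (3). The second is symmetric.
\end{proof}

\begin{lemma}\label{lem:C1}
Under {\rm (M--2)}, all minimal geodesics between two distinct interior points have the same tangents at their ends.
The distance is $C^1$ near such a pair, and its differential is given by the first variation formula.
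\end{lemma}

\begin{proof}
Prolong a minimal geodesic from $\tilde p$ to $\tilde q$ slightly to a minimal one from $\tilde p_-$ to $\tilde q_+$.
A second minimal geodesic with another end tangent would give a shortest curve from $\tilde p_-$ to $\tilde q_+$ with a corner.
So the end tangents are unique, and hence depend continuously on the ends. At $(\tilde p,\tilde q)$ the distance is supported from below by the smooth function
$d(\tilde p_-,\tilde q_+)-d(\tilde p_-,\cdot)-d(\cdot,\tilde q_+)$.
The first variation inequality gives the matching upper bound.
\end{proof}

Condition (M--2) does not exclude by itself that a geodesic ceases to be minimal while it runs along the boundary.
The next lemma takes care of this.

\begin{lemma}\label{lem:minimal}
Under {\rm (M--1)} and {\rm (M--2)}, every geodesic with both ends in $\wt X\setminus\partial\wt X$ is minimal.
\end{lemma}

\begin{proof}
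Minimality passes to limits. So, by (M--2), a minimal geodesic with interior ends remains minimal as long as it is prolonged within the interior.
In particular, all geodesics which miss $\partial\wt X$ are minimal.

\step{1} {\em A geodesic with interior ends meets $\partial\wt X$ in a connected set.}
Otherwise it contains an arc which leaves the boundary and returns to it tangentially. Orient this arc so that $y'>0$.
There is an interval $[u_1,u_2]$, beginning at an interior point of the arc, with $x'<0$ inside and $x'=0$ at both ends.
By \eqref{ode}, the function $V=\cot\psi$ satisfies $V'=h/\sin\psi$ and
\[
V''+GV=h_y/m\le0 .
\]
Since $V<0$ on $(u_1,u_2)$ and $V(u_1)=V(u_2)=0$, we get $\int_{u_1}^{u_2}(V'^2-GV^2)\le0$.
Thus $u_1$ has a conjugate value in $(u_1,u_2]$. By Sturm's separation theorem, a value slightly less than $u_1$ has one which is less than $u_2$.
This gives a non-minimal geodesic which misses the boundary, a contradiction.

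\step{2} Let $\sigma$ be a geodesic with interior ends, with $y'>0$ and with contact set $\{0\}\times[y_1,y_2]$. Then $h(0,y_2)>0$.
For otherwise (M--1) and \eqref{ode} give $x''\le Cx$ just after the last contact, and $\sigma$ could not leave the boundary.
Hence $h(0,\cdot)>0$ on $[y_1,y_2]$.

Fix a small $\kappa>0$. For $[\alpha,\beta]\subset[y_1,y_2]$, let $\sigma_{\alpha\beta}$ be the boundary arc $\{0\}\times[\alpha,\beta]$
with tangent solutions of \eqref{ode} of length $\kappa$ attached at both ends. These two arcs enter the interior.
If $\kappa$ and $\beta-\alpha$ are small, then $\sigma_{\alpha\beta}$ is minimal.
To see this, let $c_1$ be $\sigma_{\alpha\beta}$ and $c_2$ a minimal geodesic with the same ends, both parametrized on $[0,1]$ with constant speed at most $L$.
In the coordinates $(x,y)$ they solve $c_i''+\Gamma_{c_i}(c_i',c_i')=-\nu_i\,\partial/\partial x$, where $\nu_i\ge0$ vanishes off the boundary.
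Multiply the difference of the equations by $w=c_1-c_2$ and integrate. As $(\nu_1-\nu_2)(x(c_1)-x(c_2))\le0$, we obtain
$\int|w'|^2\le C\int(L|w'|+L^2|w|)|w|$. So $w=0$ if $L$ is small.

\step{3} {\em Every $\sigma_{\alpha\beta}$ is minimal.}
If not, let $\lambda>0$ be the infimum of $\beta-\alpha$ over the non-minimal ones.
Take non-minimal $\sigma_i=\sigma_{\alpha_i\beta_i}$ converging to $\sigma_{\alpha\beta}$, where $\beta-\alpha=\lambda$.
The curve $\sigma_{\alpha\beta}$ is minimal, being also a limit of minimal ones.
Let $\tau_i$ be a minimal geodesic with the same ends as $\sigma_i$.
By Lemma \ref{lem:C1}, any limit of the $\tau_i$ contains the two attached arcs of $\sigma_{\alpha\beta}$, so it equals $\sigma_{\alpha\beta}$ by Step 1.
The boundary arc does not solve \eqref{ode}. Hence, for large $i$, $\tau_i$ meets its middle third.
The meeting point cuts $\sigma_i$ into two parts, each contained in some $\sigma_{\alpha'\beta'}$ with $\beta'-\alpha'<\lambda$.
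Both parts are minimal, so $\sigma_i$ is no longer than $\tau_i$, a contradiction.

Thus $\sigma_{y_1y_2}$ is minimal, and so is $\sigma$ by the first paragraph.
\end{proof}

\section{The distance to $\partial X$ along a geodesic}\label{sec:rho}

For a continuous function $f$, we say that $f''\le h(f,y)(1-f'^2)$ holds {\em weakly} at $u_0$ if
\[
\phi''(u_0)\le h(f(u_0),y)\,(1-\phi'(u_0)^2)
\]
for every $C^2$ function $\phi$ with $\phi\le f$ near $u_0$ and $\phi(u_0)=f(u_0)$.
From now on, a point of $\partial X$ counts as a $\partial X$-segment of length zero.

\begin{lemma}\label{lem:hess}
Let $\gamma:[0,b]\to X$ be a geodesic and $f=\rho\circ\gamma$. Let $u_0\in(0,b)$, and let $\mu$ be a $\partial X$-segment to $\gamma(u_0)$
which satisfies \eqref{referred} for some $y\in I$. Then $f''\le h(f,y)(1-f'^2)$ holds weakly at $u_0$.
\end{lemma}

\begin{proof}
Put $l=f(u_0)$, and suppose first that $l>0$. For $t<l$ the function $\rho$ is smooth near $\mu(t)$, and the Riccati comparison theorem \cite{EH} gives
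\begin{equation}\label{hess}
\Hess\rho\,(v,v)\le h(t,y)\,(\|v\|^2-d\rho(v)^2),\qquad v\in T_{\mu(t)}X .
\end{equation}
Let $E$ be the parallel field along $\gamma$ near $u_0$ with $E(u_0)=\mu'(l)$, and put $\gamma_\delta(u)=\exp_{\gamma(u)}(-\delta E(u))$.
Then $\rho\circ\gamma_\delta+\delta\ge f\ge\phi$, with equality at $u_0$. Hence, at $u_0$,
\[
\phi''\le h(l-\delta,y)(\|\gamma_\delta'\|^2-\phi'^2)+\|\nabla_{\gamma_\delta'}\gamma_\delta'\| .
\]
Since $\gamma_\delta\to\gamma$ in $C^2$ as $\delta\downarrow0$, the assertion follows.

If $l=0$, then $\rho$ is smooth near $\gamma(u_0)$, and \eqref{hess} for $t=0$ is the assumption on $A$.
The acceleration of $\gamma$ points outward, so $f''\le\Hess\rho\,(\gamma',\gamma')$ almost everywhere near $u_0$.
The right side is continuous and $f$ is $C^{1,1}$. Taylor's formula finishes the proof.
\end{proof}

The curvature assumption enters the comparison theorem only through \eqref{hess}.
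It may therefore be replaced by \eqref{hess}, as in \cite{HI1}.

\section{The opposite side of a comparison triangle}\label{sec:key}

In this section $\wt X$ satisfies (M--1) and (M--2).

\begin{lemma}[Key lemma]\label{lem:key}
Let $f:[0,b]\to[0,\infty)$ be $1$-Lipschitz with $b,f(0),f(b)>0$, and let $\tilde p=(f(0),y_0)\in\wt X$.
Let $\zeta:[0,b]\to I\cap(y_0,\infty)$ be lower semicontinuous. Assume that
\begin{enumerate}[{\rm ({K--}1)}]
\item $f''\le h(f,\zeta(u))(1-f'^2)$ holds weakly at each $u\in(0,b)$, and
\item $u<d(\tilde p,(f(u),\zeta(u)))$ for each $u\in[0,b]$.
\end{enumerate}
Then there is a minimal geodesic $\tilde\gamma:[0,b]\to\wt X\cap\{y\ge y_0\}$ from $\tilde p$ with $x\circ\tilde\gamma\le f$ and $x(\tilde\gamma(b))=f(b)$.
\end{lemma}

\begin{proof}
Call a $1$-Lipschitz curve $c=(x,y):[0,b]\to\wt X$ {\em admissible} if $c(0)=\tilde p$, $y$ is non-decreasing, $x\le f$ and $x(b)=f(b)$.
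The curve $(f,y_0)$ is admissible. Following $c$ up to time $u$ and then a meridian, we see that
$d(\tilde p,(f(b),y(u)))\le b$. By (K--2) and Lemma \ref{lem:basic},
\begin{equation}\label{apriori}
y(u)<\zeta(b).
\end{equation}
So the admissible curves form a compact family. Choose $c$ with the largest $y(b)$.
We claim that, for each $u_0\in(0,b)$,
\begin{equation}\label{locmin}
d(c(u_1),c(u_2))=u_2-u_1
\end{equation}
whenever $u_1<u_0<u_2$ are close enough to $u_0$. Then $c$ is a geodesic with interior ends, and Lemma \ref{lem:minimal} completes the proof.

Suppose that the left side of \eqref{locmin} is smaller. Then there is a minimal geodesic $\hat c=(\hat x,\hat y):[u_1,u_2]\to\wt X$ with
$\hat c(u_1)=c(u_1)$, $\hat x(u_2)=x(u_2)$ and $\hat y(u_2)>y(u_2)$. We show that
\begin{equation}\label{below}
\hat x\le f\quad\text{on }[u_1,u_2].
\end{equation}
This is clear if $x(u_0)<f(u_0)$. If $x(u_0)=f(u_0)$, then $y(u_0)<\zeta(u_0)$ by (K--2), because $d(\tilde p,c(u_0))\le u_0$.
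By semicontinuity, we may assume $\hat y<\zeta$ on $[u_1,u_2]$.
Let $C$ be a Lipschitz constant of $h(x,y)(1-v^2)$ for $(x,y)$ near $c(u_0)$ and $|v|\le1$.
Fix $\omega>0$ with $\omega^2/2>C(1+\omega)$. We may assume $u_2-u_1\le1/\omega$, so that $k(u):=\cos\omega(u-u_0)\ge1/2$ on $[u_1,u_2]$.

If \eqref{below} fails, then $(\hat x-f)/k$ attains a maximum $\lambda>0$ at some $u_*\in(u_1,u_2)$.
There $\hat x>0$, so $\hat x$ is smooth and obeys \eqref{ode}. The function $\phi=\hat x-\lambda k$ touches $f$ from below at $u_*$, and so $|\phi'(u_*)|\le1$.
By (K--1) and (M--1), at $u_*$,
\[
\lambda\omega^2k=\phi''-\hat x''\le h(\phi,\hat y)(1-\phi'^2)-h(\hat x,\hat y)(1-\hat x'^2)\le C\lambda(1+\omega).
\]
This contradicts the choice of $\omega$, and proves \eqref{below}.

Now follow $c$ on $[0,u_1]$, then $\hat c$, and then the curve $(x,w)$, where
\[
w'=\frac{\sqrt{1-x'^2}}{m(x,w)},\qquad w(u_2)=\hat y(u_2).
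\]
The argument for \eqref{apriori} gives $w<\zeta(b)$, so $w$ exists on $[u_2,b]$ and the new curve is admissible.
Since $y'\le\sqrt{1-x'^2}/m(x,y)$ and $y(u_2)<w(u_2)$, Gronwall's inequality gives $y(b)<w(b)$. This contradicts the choice of $c$.
\end{proof}

\begin{remark}\label{rem:angle}
Suppose that two open triangles satisfy \eqref{sides} and $\rho\circ\gamma\ge x\circ\tilde\gamma$. By the first variation inequality,
\[
\rho(p)-u\cos\angle\,\tilde p+o(u)=x(\tilde\gamma(u))\le\rho(\gamma(u))\le\rho(p)-u\cos\angle\,p+o(u).
\]
Hence $\angle\,p\ge\angle\,\tilde p$. In the same way $\angle\,q\ge\angle\,\tilde q$.
\end{remark}

\section{Alexandrov's convexity}\label{sec:AC}

In this section $\wt X$ satisfies (M--2). Fix $y_0\in I$, and put
\[
D(s,t,y):=d((s,y_0),(t,y)),\qquad y\in I,\ y\ge y_0 .
\]

\begin{lemma}\label{lem:AC}
Let $\mu_1:[0,a]\to X$ and $\mu_2:[0,c]\to X$ be $\partial X$-segments with $a,c>0$.
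Suppose that, for each $(s,t)\in[0,a]\times[0,c]$, there is $Y(s,t)\ge y_0$ with
\[
D(s,t,Y(s,t))=d(\mu_1(s),\mu_2(t)).
\]
Suppose also that, whenever $s,t>0$ and $Y(s,t)>y_0$, some open triangle with the sides $\mu_1|_{[0,s]}$, $\mu_2|_{[0,t]}$ has angles
at least those of the open triangle with the vertices $(s,y_0)$, $(t,Y(s,t))$. Then $Y$ is non-increasing in each variable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}, $Y$ is unique and continuous. Let $0<s<a$, $t>0$ and $Y=Y(s,t)>y_0$, and denote the vertices of the two triangles by $p,q$ and $\tilde p,\tilde q$.
For $\kappa>0$ and $\delta\downarrow0$, the first variation inequality and Lemma \ref{lem:C1} give
\begin{align*}
d(\mu_1(s+\delta),q)&\le d(p,q)+\delta\cos\angle\,p+o(\delta),\\
D(s+\delta,t,Y+\kappa\delta)&=d(p,q)+\delta\cos\angle\,\tilde p+\kappa\delta\,m(\tilde q)\sin\angle\,\tilde q+o(\delta).
\end{align*}
As $\sin\angle\,\tilde q>0$, we get $Y(s+\delta,t)<Y+\kappa\delta$ for small $\delta$.
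So the upper right Dini derivative of $Y(\cdot,t)$ is non-positive wherever $Y>y_0$.
Since $Y\ge y_0$ is continuous, it is non-increasing in $s$. The same argument applies to $t$.
\end{proof}

\section{Toponogov's comparison theorem}\label{sec:TCT}

\begin{proof}[Proof of the comparison theorem]
Put $a=\rho(p)$, $c=\rho(q)$ and $P_0=a+c+d(p,q)$. Define $y_1$ by $\ell(y_1)=d(z_0,\mu_2(0))$, and let
\[
Z:=\{z\in\partial X\,;\,d(z_0,z)\le\ell(y_1)\},\qquad
\eta(z):=\ell^{-1}\bigl(\min\{d(z_0,z),\ell(y_1)\}\bigr).
\]
The set $Z$ is compact and $\eta$ is continuous on $\partial X$.
By Definition \ref{def:ref} and (M--1), the conclusion of Lemma \ref{lem:hess} holds for every $\partial X$-segment $\mu$ with $y=\eta(\mu(0))$.

Fix $y_0\in I$ with $y_0<0$, and define $D$ as in Section \ref{sec:AC}.
For $z\in Z$, Lemma \ref{lem:basic} gives $D(0,0,\eta(z))>d(z_0,z)$. Hence there is a continuous function $\eta^-$ on $Z$ with
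\[
y_0\le\eta^-(z)<\eta(z),\qquad D(0,0,\eta^-(z))=d(z_0,z).
\]
By compactness, there is $\delta\in(0,1)$ such that
\begin{equation}\label{gap}
D(s,t,\eta^-(z))+\delta<D(s,t,\eta(z))\qquad(z\in Z,\ \ 0\le s,t\le P_0+1).
\end{equation}

By a {\em configuration} we mean a number $s\in[0,a]$ together with a $\partial X$-segment $\mu:[0,t]\to X$ whose foot $z$ lies in $Z$.
We write $b=d(\mu_1(s),\mu(t))$, and call $s+t+b$ the {\em perimeter}. It does not increase when $s$ or $t$ is decreased.
Consider the two statements
\begin{align*}
\mathrm S(P):&\quad b\le D(s,t,\eta^-(z))\ \text{ for all configurations of perimeter}<P,\\
\mathrm W(P):&\quad b<D(s,t,\eta(z))\ \text{ for all configurations of perimeter}<P.
\end{align*}
The statement $\mathrm S(0)$ is vacuous.

\step{1} {\em If $P\le P_0$, then $\mathrm S(P)$ implies $\mathrm W(P+\delta)$.}
Take a configuration of perimeter less than $P+\delta$. Decrease $(s,t)$ continuously to $(s',t')$, stopping when the perimeter has dropped by $\delta$
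or when $(s',t')=(0,0)$. In either case the new distance satisfies $b'\le D(s',t',\eta^-(z))$. Therefore
\[
b\le b'+\delta-(s-s')-(t-t')\le D(s,t,\eta^-(z))+\delta ,
\]
and \eqref{gap} applies.

\step{2} {\em Assume $\mathrm W(P)$. Take a configuration of perimeter less than $P$ with $s,t,b>0$, and a minimal geodesic $\sigma$ from $\mu_1(s)$ to $\mu(t)$.
Then the conclusion of Lemma \ref{lem:key} holds for $f=\rho\circ\sigma$.}
Let $\zeta(u)$ be the minimum of $\eta$ over the feet of all $\partial X$-segments to $\sigma(u)$.
It is lower semicontinuous, $\zeta\ge0>y_0$, and (K--1) holds.
If a minimizing foot lies in $Z$, then its segment forms with $s$ a configuration of perimeter $s+f(u)+u\le s+t+b$, and $\mathrm W(P)$ gives (K--2) at $u$.
Otherwise $\zeta(u)=y_1\ge\eta(z)$, and
\[
D(s,f(u),y_1)\ge D(s,t,y_1)-(b-u)>u,
\]
again by $\mathrm W(P)$. So Lemma \ref{lem:key} applies.

\step{3} {\em $\mathrm W(P)$ implies $\mathrm S(P)$.}
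Take a configuration of perimeter less than $P$. By continuity we may assume $s,t>0$.
For $s'\le s$ and $t'\le t$ we have
\[
D(s',t',y_0)=|s'-t'|\le d(\mu_1(s'),\mu(t'))<D(s',t',\eta(z)).
\]
Thus the function $Y$ of Lemma \ref{lem:AC} is defined for $\mu_1|_{[0,s]}$ and $\mu$.
The angle assumption of that lemma holds by Step 2 and Remark \ref{rem:angle}.
So $Y$ is non-increasing in each variable, and $Y(s,t)\le Y(0,0)=\eta^-(z)$. This is $\mathrm S(P)$.

\step{4} Applying Steps 1 and 3 finitely many times, we obtain $\mathrm W(P)$ for some $P>P_0$.
So Steps 2 and 3 apply to the given triangle. They yield a minimal geodesic of length $d(p,q)$ from $(a,y_0)$ to a point of height $c$,
whose height is at most $\rho\circ\gamma$, and a function $Y:[0,a]\times[0,c]\to[y_0,y_1]$ which is non-increasing in each variable.

Let $y_0\uparrow0$. By Lemma \ref{lem:basic}, these functions converge to the unique function $Y_0\ge0$ with
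\[
d((s,0),(t,Y_0(s,t)))=d(\mu_1(s),\mu_2(t)).
\]
It is non-increasing in each variable, and $Y_0(0,0)=y_1$.
A subsequence of the geodesics converges to a minimal geodesic $\tilde\gamma$ from $\tilde p=(a,0)$ to $\tilde q=(c,Y_0(a,c))$ with $x\circ\tilde\gamma\le\rho\circ\gamma$.
This gives \eqref{sides} and the first half of \eqref{convexity}. The second half follows from $Y_0(s,t)\ge Y_0(a,c)$.
Then \eqref{angles} follows from Remark \ref{rem:angle} and the case $s=t=0$.

Finally, let the last inequality of \eqref{angles} be an equality. Then $Y_0(a,c)=Y_0(0,0)$, so $Y_0$ is constant, and
$d(\mu_1(s),\mu_2(t))=d(\tilde\mu_1(s),\tilde\mu_2(t))$ for all $s,t$.
Let $s<a$ and $t<c$ be close to $a$ and $c$. By Lemma \ref{lem:C1} this function is differentiable at $(s,t)$.
The first variation inequality, used in both directions, shows that any minimal geodesic from $\mu_1(s)$ to $\mu_2(t)$ has the same angles as in the model.
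A limit of such geodesics as $(s,t)\to(a,c)$ is the required side.
\end{proof}

\begin{remark}\label{rem:mobius}
Let $X$ be the flat M\"obius band $[0,4]\times\R/\bigl((x,y)\sim(4-x,y+9)\bigr)$, and let $m\equiv1$.
Take $p=(1/2,0)$ and $q=(1/2,5)\sim(7/2,-4)$. Both $d(p,q)$ and the distance between the feet equal $5$,
and the comparison triangle is a rectangle with base $5$.
There are two minimal geodesics from $p$ to $q$, and the one in the direction $(3,-4)$ has $\angle\,p>\pi/2$.
So equality of the angles cannot be asserted for every $\gamma$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
By Example \ref{ex}, (M--2) holds. Since $m_x\ge0$, we have $m\ge1$ and $R=\infty$.
Let $\mu_1$ be the ray and $q$ an interior point. For large $s$, let $\gamma_s$ be a minimal geodesic from $\mu_1(s)$ to $q$, of length $b$.
Apply the comparison theorem with any $\partial X$-segment $\mu_2$ to $q$.
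Along the comparison side, $\psi'=-m_xy'$ in the interior and $\psi$ is constant on the boundary.
So $\psi$ is non-increasing, and $\angle\,q\ge\psi(b)\ge\psi(0)-\Theta$. Also
\[
b\,(1+\cos\psi(0))\le\int_0^b(1+\cos\psi)\,du=b+\rho(q)-s\le d(z_0,q)+\rho(q),
\]
so that $\psi(0)\to\pi$ as $s\to\infty$. Hence a limit of the vectors $-\gamma_s'(b)$ makes an angle at most $\Theta$ with every $\partial X$-segment arriving at $q$.

As in \cite{GS}, a partition of unity now gives a smooth vector field of length at most $1$, equal to $\nabla\rho$ near $\partial X$,
along which $\rho$ increases at a rate at least $\frac12\cos\Theta$.
Its flow exists for all positive times, and every backward orbit reaches $\partial X$. The flow is the required diffeomorphism.
\end{proof}

\section{Models with a pair of cut points}\label{sec:cut}

Here $\wt X$ is an arbitrary model surface. We cut it along a geodesic which has just ceased to be minimal, and double the part below.

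\begin{proposition}\label{prop:cut}
If {\rm (M--2)} fails, then there are $\tilde z_0$ and a $2$-disc $(X,z_0)$ referred to $(\wt X,\tilde z_0)$ for which the assertion \eqref{sides}, \eqref{angles} is false.
\end{proposition}

\begin{proof}
There are interior points $\tilde p,\tilde q$ joined by two minimal geodesics with different tangents at $\tilde q$.
For otherwise each $d(\tilde p,\cdot)$ would be $C^1$ in the interior away from $\tilde p$, and the integral curves of its gradient would prolong all minimal geodesics.
Note that $y(\tilde p)\ne y(\tilde q)$.

\step{1} Among the minimal geodesics from $\tilde p$ to $\tilde q$, let $\sigma:[0,b]\to\wt X$ have the largest $x'(b)$.
Prolong it, put $\tilde q_\tau=\sigma(b+\tau)$, and let $I_\tau$ be the closed interval between $y(\tilde p)$ and $y(\tilde q_\tau)$.

There is an open neighborhood $U\subset\wt X\setminus\partial\wt X$ of $\tilde q$ such that, for all small $\tau>0$,
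\begin{enumerate}[(a)]
\item no minimal geodesic with both ends in $\{0\}\times I_\tau$ meets $U$.
\end{enumerate}
Otherwise a limit of such geodesics would have both ends on the boundary and an extremum of $y$ at $\tilde q$, contrary to Lemma \ref{lem:basic}.
Fix $\tau_0\in(0,b)$ with $\sigma([b-\tau_0,b+\tau_0])\subset U$. For all small $\tau\in(0,\tau_0)$,
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item every minimal geodesic from $\tilde p$ to $\tilde q_\tau$ passes strictly above some point of $\sigma([b-\tau_0,b])$.
\end{enumerate}
Indeed, take geodesics violating (b) with $\tau\to0$. Any limit of them arrives at $\tilde q$ weakly below $\sigma$, hence with the tangent $\sigma'(b)$.
The first variation inequality then gives $b\le d(\tilde p,\tilde q_\tau)-\tau+o(\tau)$.
But a minimal geodesic which arrives at $\tilde q$ at an angle $\vartheta>0$ with $\sigma$ gives $d(\tilde p,\tilde q_\tau)\le b+\tau\cos\vartheta+o(\tau)$, a contradiction.

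Fix such a $\tau$. Translate $y$ so that $I_\tau=[0,y_1]$, and let $\tilde z_0=(0,0)$.
The terminal tangents of the minimal geodesics from $\tilde z_0$ to $(0,y)$ stay away from the meridian direction when $y>0$ ranges in a compact subset of $I$,
and they become tangent to the boundary as $y\to0$. By \eqref{firstvar}, $\ell^{-1}$ is therefore locally Lipschitz on $[0,R)$.

\step{2} We work in a fixed compact rectangle $Q\subset\wt X$, large enough to contain a neighborhood of all the shortest curves used below.
The letter $C$ denotes constants which are independent of the parameters $N$ and $\delta$. We choose $N$ large first, and then $\delta>0$ small.
Define $m_\delta$ on $Q$ by
\[
\partial_x^2m_\delta+(G+\delta e^{Ny})m_\delta=0,\qquad m_\delta(0,y)=1,\qquad\partial_xm_\delta(0,y)=h(0,y)-\delta e^{Ny},
\]
and put $g_\delta=dx^2+m_\delta^2dy^2$. For small $\delta$ we have $m_\delta>0$ and $0\le m-m_\delta\le C\delta e^{Ny}$.

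Take a $g_\delta$-shortest curve in $\{x\ge\delta\}$ from $\tilde p$ to $\sigma(b-\tau_0)$, and prolong it as a $g_\delta$-geodesic up to the meridian of $\tilde q_\tau$.
Call the result $\sigma_\delta$. Every minimal geodesic from $\tilde p$ to $\sigma(b-\tau_0)$ is tangent to $\sigma$ there.
Hence the prolongation converges to $\sigma|_{[b-\tau_0,b+\tau]}$ as $\delta\to0$.

Let $\Omega$ be the part of $\{0\le y\le y_1\}$ below $\sigma_\delta$, with the intrinsic distance $d_\Omega$ of $g_\delta$.
The curve $\sigma_\delta$ is a graph over $[0,y_1]$, and its acceleration points into $\Omega$.
So $\Omega$ is locally convex along its top and its two sides.
By (b) and a limit argument, its upper corners $\tilde p_1=(a_1,0)$ and $\tilde p_2=(a_2,y_1)$ satisfy
\begin{equation}\label{toolong}
d_\Omega(\tilde p_1,\tilde p_2)>d(\tilde p_1,\tilde p_2)
\end{equation}
for small $\delta$. Furthermore,
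\begin{equation}\label{base}
\ell(y)-C\delta e^{Ny}/N\le d_\Omega(\tilde z_0,(0,y))\le\ell(y)\qquad(0\le y\le y_1).
\end{equation}
For the lower bound, note that a $g_\delta$-shortest curve in $Q$ is monotone in $y$. So its $\tilde g$-length exceeds its $g_\delta$-length by at most $\int_0^yC\delta e^{Nv}dv$.
For the upper bound, take a $\tilde g$-minimal geodesic from $\tilde z_0$ to $(0,y)$.
By (a), each of its excursions above $\sigma_\delta$ has both ends on the shortest part of $\sigma_\delta$, and it lies in $\{x\ge\delta\}$.
Replacing the excursions by subarcs of $\sigma_\delta$ does not increase the $g_\delta$-length, which is at most $\ell(y)$.

\step{3} Glue two copies of $(\Omega,g_\delta)$ along the top and the two sides.
We approximate this disc by smooth discs $X_i$ so that the distances converge uniformly, and so that the Gaussian curvature and the shape operator of the boundary
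are at least those of $g_\delta$ at the corresponding points, up to a uniform error $o(1)$.

First make the seam smooth and strictly convex. Replace the top by a curve with the same initial tangent whose geodesic curvature is a smooth positive $L^1$-approximation of that of $\sigma_\delta$.
Replace the sides by curves of small constant curvature which start orthogonally at the lower corners and bend inward. Then round off the two upper corners.

In Fermi coordinates along the new seam, continued slightly beyond its ends, the metric is $dv^2+F(v,s)^2ds^2$. Here $v\ge0$ on the inner side, and $-F_v/F$ has a positive lower bound near $v=0$.
Take a smooth even function $\theta$ with $\theta(v)=|v|$ for $|v|\ge1$ and $\theta''>0$ on $(-1,1)$, and put $\theta_\nu(v)=\nu\theta(v/\nu)$.
On the double, use the metric $dv^2+\wh F^2ds^2$, where $\wh F(v,s)=F(\theta_\nu(v),s)$. If $K$ denotes the curvature of $g_\delta$, the new curvature is
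\[
K\,\theta_\nu'^2-(F_v/F)\,\theta_\nu'' .
\]
It is at least $K-o(1)$ as $\nu\to0$, because $\theta_\nu''\to\infty$ wherever $\theta_\nu'^2$ stays away from $1$.
Near an end of the seam, the boundary is a graph $s=S(|v|)$ with $S'(0)=0$. Replace $S(|v|)$ on $|v|<\nu$ by a smooth $C^2$-approximation $\wh S$.
The geodesic curvature of the new graph is, up to a fixed sign,
\[
\frac{\wh F\wh S''+2\wh F_v\wh S'+\wh F_s\wh S'^2+\wh F^2\wh F_v\wh S'^3}{(1+\wh F^2\wh S'^2)^{3/2}} .
\]
On $|v|<\nu$ this is $S''(0)+o(1)$, since $\wh F_v$ is bounded and $\wh S'=O(\nu)$. A diagonal sequence gives the discs $X_i$.

\step{4} Take open triangles in $X_i$ whose vertices $p,q$ converge to $\tilde p_1,\tilde p_2$, and put $z_0=\mu_1(0)$.
The $\partial X_i$-segments converge to meridian arcs. In particular $z_0$ converges to $\tilde z_0$, which lies on the seam.
Let $\mu$ be a $\partial X_i$-segment whose foot lies over $(0,y)$, and let $\eta=\ell^{-1}(d(z_0,\mu(0)))$. By \eqref{base},
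\begin{equation}\label{match}
y-C\delta e^{Ny}/N-o(1)\le\eta\le y+o(1).
\end{equation}
Along $\mu$ the curvature is at least $G(t,y)+\delta e^{Ny}-o(1)$, and $A\ge-h(0,y)+\delta e^{Ny}-o(1)$ at its foot.
As $G$ and $h$ are Lipschitz on $Q$ and $N$ is large, $(X_i,z_0)$ is referred to $(\wt X,\tilde z_0)$ for large $i$.

If \eqref{sides} and \eqref{angles} held, Lemma \ref{lem:basic} and \eqref{match} would give
\[
d(p,q)\le d\bigl((\rho(p),0),(\rho(q),y_1)\bigr)+o(1).
\]
For large $i$ this contradicts \eqref{toolong}.
\end{proof}

\section{Models without monotonicity}\label{sec:mono}

Near a focal line of $\partial X$, the foot of a moving point can travel faster than it does in the model, while the Hessian of $\rho$ in the direction of motion hardly changes.
We use this to show that (M--1) is necessary.

\begin{proposition}\label{prop:mono}
If {\rm (M--1)} fails, then there are $\tilde z_0$ and a $3$-ball $(X,z_0)$ referred to $(\wt X,\tilde z_0)$ for which the assertion \eqref{sides}, \eqref{angles} is false.
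\end{proposition}

\begin{proof}
We may assume that $k:=h_y(x_0,0)>0$ for some $x_0>0$. Let $\tilde z_0=(0,0)$, and put
\[
h_0=h(x_0,0),\qquad m_0=m(x_0,0),\qquad\xi_0=m_0^2\int_0^{x_0}m(x,0)^{-2}dx .
\]
The manifold will depend on a small $\ve>0$. The letter $C$ denotes constants which depend only on the model and on $x_0$.

\step{1} {\em The cap.} Fix $\Lambda>|h_0|+1$, and fix $\kappa>0$ larger than $G(\cdot,0)+1$ on $[0,x_0+1]$.
Give $\R^3$ the metric $(1+\kappa|\mathbf x|^2/4)^{-2}|d\mathbf x|^2$ of curvature $\kappa$, and let $E$ be the solid ellipsoid
$\Lambda\ve\,\mathbf x_1^2+\mathbf x_2^2+\mathbf x_3^2\le\ve^2/4$.
Its boundary $T$ has a metric
\[
g_T=dv^2+r(v)^2dw^2,\qquad w\in\R/2\pi\mathbb Z,\quad|v|\le C\sqrt\ve ,
\]
with the equator at $v=0$. All its principal curvatures are at least $\Lambda$.
On the band $|v|\le2\ve^{3/4}$ we have $r=(1+o(1))\ve/2$, and the principal curvatures in the directions of $v$ and $w$ are $2\Lambda+o(1)$ and $(2+o(1))/\ve$.
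Let $B$ be $\beta(v)$ times the orthogonal projection onto $\partial/\partial w$, where $0\le\beta\le1$ is smooth, supported in the band, and equal to $1$ for $|v|\le\ve^{3/4}$.
Let $z_0\in T$ be the point $v=w=0$.

\step{2} {\em The collar.} For a positive function $m_*$ on $[0,x_0]\times T$, put
\[
M=\frac{m_*(x,z)}{m_*(x_0,z)},\qquad\xi=\int_x^{x_0}M^{-2}dx,\qquad J=M\,(1+\ve^{-1}\xi B),\qquad g=dx^2+g_T(J\,\cdot,J\,\cdot).
\]
Let $\bar g$ be the metric which $g$ induces on $\{0\}\times T$ when $m_*=m(x,0)$, and let $\bar d$ be its distance.
Its diameter is at most $C\sqrt\ve$, because $B$ annihilates $\partial/\partial v$.
Choose a smooth function $\eta_*$ on $T$, $2$-Lipschitz for $\bar g$, with $|\eta_*-\bar d(z_0,\cdot)|\le\ve$.
From now on $m_*$ is defined by
\begin{gather*}
\partial_x^2m_*+G_*m_*=0,\qquad G_*:=G(x,\eta_*(z))+C_0\ve,\\
m_*(0,z)=1,\qquad\partial_xm_*(0,z)=h(0,\eta_*(z))-C_0\ve ,
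\end{gather*}
where $C_0$ is fixed in Step 3. Put $h_*=\partial_xm_*/m_*$. Since $J_{xx}+G_*J=0$, every radial curvature of $g$ equals $G_*$.
The level sets of $x$ have the shape operator
\begin{equation}\label{shape}
S=-J_xJ^{-1}=-h_*+M^{-2}B(\ve+\xi B)^{-1}\ge-h_*,\qquad S_x-S^2=G_* .
\end{equation}

Let $S_E(x)$ be the shape operator of the outer parallel surface of $E$ at distance $x_0-x$.
It is diagonal in the same frame as $S$, it satisfies $\partial_xS_E-S_E^2=\kappa$, and $S_E>S$ at $x=x_0$ by Step 1.
Let $\chi(x)$ be non-decreasing, equal to $0$ for $x\le x_0-\tau$ and to $1$ near $x_0$, and put $\wh S=(1-\chi)S+\chi S_E$. For small $\tau$,
\[
\wh S_x-\wh S^2=(1-\chi)G_*+\chi\kappa+\chi(1-\chi)(S_E-S)^2+\chi'(S_E-S)\ge G_* .
\]
Replace $J$ by the solution of $\wh J_x=-\wh S\wh J$, $\wh J(x_0)=1$. The collar then joins $E$ smoothly, and we get a ball $X$ with $\partial X=\{0\}\times T$ and with $\rho=x$ on the collar.
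On $x\le x_0-\tau$, the tensors $\wh J$ and $J$ differ by a factor independent of $x$, which tends to $1$ smoothly as $\tau\to0$ with $\ve$ fixed.
We take $\tau<\ve^2$ so small that this factor affects none of the estimates below.

\step{3} {\em $(X,z_0)$ is referred to $(\wt X,\tilde z_0)$.}
A minimal geodesic between boundary points stays in $x\le C\sqrt\ve$. There the metric of the level sets agrees with $\bar g$ up to a factor $1\pm C\sqrt\ve$.
So $|d(z_0,z)-\bar d(z_0,z)|\le C\ve$ on $\partial X$. Since $|\ell(y)-y|\le Cy^2$ for small $y$, we get
\[
|\ell^{-1}(d(z_0,z))-\eta_*(z)|\le C\ve .
\]
Here $C$ is independent of $C_0$, provided that $\ve$ is small in terms of $C_0$.
Fix $C_0$ larger than $C$ times the Lipschitz constants of $G$ and $h$ near $[0,x_0]\times\{0\}$.
Then \eqref{referred} holds on the boundary and on the collar. It holds on $E$ by the choice of $\kappa$. Note also that
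\begin{equation}\label{hstar}
h_*(x,z)\ge h(x,\eta_*(z))-C\ve .
\end{equation}

\step{4} {\em The triangle.} Fix a large number $N$. The terms $O(\cdot)$ and $o(\cdot)$ may depend on $N$, but $C$ does not.
Put $a=x_0-\ve^{3/2}$, and in the coordinates $(x,v,w)$ let
\[
p=(a,0,0),\qquad q=(a,N\ve,N\ve).
\]
Let $\gamma=(x,v,w):[0,b]\to X$ be a minimal geodesic from $p$ to $q$. We first locate it.
Over the band, extend the coordinates into $E$ along the inner normals, up to the axis.
The metric takes the form $dx^2+e_1^2dv^2+e_2^2dw^2$, with $|\partial_x\log e_1|\le C$.
On the level $x=a$ we have $e_1=e_1(p)+O(\ve^2)$, because $\log M=-\int_a^{x_0}h_*\,dx$ and $\eta_*=O(\sqrt\ve)$. There also $e_2=O(\ve)$.
The curve $v=w$ in this level shows that $b\le e_1(p)N\ve+O(\ve^3)$. In particular $\gamma$ stays over the band.
Put $\mathcal E=\int_0^b(1-e_1^2v'^2)\,du$. Then $|x-a|\le\sqrt{b\mathcal E}$ along $\gamma$, and
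\[
\frac{\mathcal E}2\le b-\int_0^be_1|v'|\,du\le O(\ve^3)+O(\ve)\sqrt{b\mathcal E}.
\]
Hence $\mathcal E=O(\ve^3)$, $b=(1+o(1))N\ve$ and $x=a+O(\ve^2)$. So $\gamma$ stays where $x<x_0-\tau$ and $\beta=1$.
There $e_1=M$ and $e_2=rM(1+\xi/\ve)=(1+o(1))\ve/2$. From $\int e_2^2w'^2\le\mathcal E$ we get $w=O(\ve)$.

Since $\partial_w\eta_*=O(1)$ and $x_0-x=O(\ve^{3/2})$, both $\partial_w\log e_1$ and $\partial_w\log e_2$ are $O(\ve^{3/2})$ along $\gamma$.
The geodesic equation gives $(e_2^2w')'=O(\ve^{3/2})$, so $e_2^2w'$ varies by $o(\ve^2)$.
As $\int w'=N\ve$, it follows that $w'=1+o(1)$. By \eqref{shape},
\[
x''=h_*(1-x'^2)-\frac{(e_2w')^2}{M^2(\ve+\xi)}=h_*(1-x'^2)-\frac\ve4+o(\ve).
\]
Since $x'$ vanishes somewhere, $x'=O(\ve)$, and so $v'=1+o(1)$. Thus $v(u)$ and $w(u)$ are both $u+o(\ve)$.
On $|v|\le\ve^{3/4}$ we have $\bar g=(1+o(1))\,m_0^{-2}(dv^2+\xi_0^2dw^2/4)$. Therefore
\[
|\eta_*(\gamma(u))-\lambda u/m_0|\le2\ve,\qquad\text{where }\ \lambda:=\sqrt{1+\xi_0^2/4}>1 .
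\]
With \eqref{hstar} we conclude that
\[
x''(u)\ge h_0+k\lambda u/m_0-C\ve .
\]

Now let $(\tilde x,\tilde y)$ be the opposite side of a triangle in $\wt X\cap\{y\ge0\}$ which satisfies \eqref{sides} and $\tilde\mu_1(0)=\tilde z_0$.
It begins and ends at the height $a$. By \eqref{ode}, $\tilde x'=O(\ve)$, $\tilde y=u/m_0+o(\ve)$ and
\[
\tilde x''(u)=h_0+ku/m_0+o(\ve).
\]
Since $x-\tilde x$ vanishes at $0$ and at $b$,
\[
\cos\angle\,p-\cos\angle\,\tilde p=\tilde x'(0)-x'(0)=\frac1b\int_0^b(b-u)(x''-\tilde x'')\,du\ge\frac{k(\lambda-1)}{6m_0}\,b^2-C\ve b .
\]
The right side is positive if $N$ is large and then $\ve$ is small. So $\angle\,p<\angle\,\tilde p$, although $d(\mu_1(0),\mu_2(0))<R$.
\end{proof}

Propositions \ref{prop:cut} and \ref{prop:mono} together prove the converse theorem.

\end{document}
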